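# A short proof of the direct and inverse theorems for polynomial approximation on $C^2$-domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Prymak characterized the rate of best $L^p$ polynomial approximation on a compact $C^2$-domain by a computable modulus of smoothness. We give a short proof of their Jackson inequality ($0<p\le\infty$) and their inverse inequality ($1\le p\le\infty$), quoting from approximation theory only classical results in one variable. The inverse inequality comes from the maximum principle, applied to a polynomial family of volume-preserving shears; this also extends it to $0<p<1$. The Jackson inequality comes from a positive polynomial kernel defined by one formula on the whole domain.

## 1. Introduction

### 1.1. The modulus of Dai and Prymak

Let $D=d+1\ge2$. Let $\Omega\subset\mathbb R^D$ be the closure of a bounded connected open set with $C^2$ boundary $\Gamma$; that is, near $\Gamma$ it is locally the subgraph of a $C^2$ function. Write $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. For $p=\infty$ we take $f$ continuous, and read integrals and sums of $p$-th powers as suprema.

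Let $\Pi_n$ be the space of polynomials of total degree at most $n$. Put
$$E_n(f)_{L^p(A)}=\inf_{P\in\Pi_n}\|f-P\|_{L^p(A)},\qquad E_n(f)_p=E_n(f)_{L^p(\Omega)}.$$
Fix $r\ge1$. Set
$$\Delta_v^rf(\xi)=\sum_{i=0}^r(-1)^{r-i}\binom ri f(\xi+iv)$$
if $[\xi,\xi+rv]\subset\Omega$, and $\Delta_v^rf(\xi)=0$ otherwise. Let $\tilde\Delta^r_vf(\xi)=\Delta_v^rf(\xi-rv/2)$. Throughout, $0<t\le1$.

**Coordinate part.** Let $[\xi-l_1e_j,\xi+l_2e_j]$ be the maximal segment in $\Omega$ through $\xi$ parallel to $e_j$, and put $\varphi_j(\xi)=\sqrt{l_1l_2}$. Define
$$\omega_\varphi(f,t)=\max_{1\le j\le D}\ \sup_{0<s\le t}\big\|\tilde\Delta^r_{s\varphi_j(\cdot)e_j}f(\cdot)\big\|_p .$$

**Charts.** After translating, permuting the coordinates and changing their signs, write $\xi=(x,y)\in\mathbb R^d\times\mathbb R$. Given $g\in C^2(\mathbb R^d)$, $b>0$ and $L\ge1$, put $\gamma(x,y)=g(x)-y$ and $g_*=\min_{[-2b,2b]^d}g$. Define
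$$G(\mu)=\{x\in(-\mu b,\mu b)^d,\ 0\le\gamma<\mu Lb\},\qquad G=G(1),$$
$$G^*=\{x\in(-2b,2b)^d,\ g_*-4Lb<y\le g(x)\}.$$
Call $G$ a *chart* if $G^*$ is the intersection of $\Omega$ with an open box and $\overline{G^*}\cap\Gamma$ is the graph of $g$ over $[-2b,2b]^d$. These are the "domains of special type attached to $\Gamma$" of [1]. Fix any finite family of charts covering $\Gamma$; such families exist by the implicit function theorem. Fix also any $A_0>1$.

**Tangential part.** In a chart, put
$$\tau_j(u)=e_j+\partial_jg(u)e_D,\qquad I_x=\{u\in(-b,b)^d:|u-x|\le tb\},$$
$$G^t=\{\xi\in G:\operatorname{dist}(\xi,G\cap\Gamma)\ge A_0t^2\},$$
$$\omega_G(f,t)=\sup_{0<s\le t,\ 1\le j\le d}\Big(\int_{G^t}\frac1{(tb)^d}\int_{I_x}|\Delta^r_{s\tau_j(u)}f(x,y)|^p\,du\,dx\,dy\Big)^{1/p}.$$
The modulus $\omega_\Omega^r(f,t)_p$ of [1] is
$$\omega(f,t)=\omega_\varphi(f,t)+\sum_G\omega_G(f,t).$$

### 1.2. The theorem

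Put
$$m=D(r-1),\qquad q=\min(p,1).$$
Constants, including those in $\lesssim$ and $\asymp$, depend only on $\Omega$, the charts, $A_0$, $r$ and $p$.

**Theorem.** *Let $0<p\le\infty$, $f\in L^p(\Omega)$ and $n\ge1$.*

**(a)** *If $n\ge m$, then*
$$E_n(f)_p\lesssim\omega(f,1/n).$$
*The same holds for $n<m$, unless some polynomial $Q\notin\Pi_n$ has $\omega(Q,1/n)=0$.*

**(b)** *We have*
$$\omega(f,1/n)^q\lesssim n^{-rq}\sum_{k=0}^n(k+1)^{rq-1}E_k(f)_p^q .$$

In [1], the inequality in (a) is printed without a restriction on $n$. Some restriction is necessary: the polynomial $\xi_1^{r-1}$ has modulus zero but is not in $\Pi_n$ when $n<r-1$. In the exceptional case of (a) the inequality fails for $f=Q$, so we prove it for every $n$ for which it is true.

### 1.3. Previous work and what is new

The theory on an interval is due to Ditzian and Totik [7], and for $p<1$ to [8, 9]. Ivanov [10] announced results for his averaged moduli on planar domains. Totik [11] treated algebraic domains in the uniform norm.

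Part (a), and part (b) for $p\ge1$, are the main theorems of Dai and Prymak [1]. Theirs is the only proof I know. It depends on two companion papers, one on directional Whitney inequalities [2] and one on tangential Bernstein inequalities [3]. The first-order Bernstein inequality was extended to $C^\alpha$-domains in [4], starting from the method of [3].

What is new here is the proof, together with the range $0<p<1$ in (b). No result of [1]–[4] is used. There are three simplifications.

1. **The inverse inequality.** The earlier proof changes variables along inscribed parabolas, estimates higher mixed tangential derivatives, and passes through Ivanov's moduli. We instead regard the composition of a polynomial with a shear as an $L^p$-valued polynomial in the parameters of the shear. The maximum principle then handles all $r$, $p$ and $D$ at once (§2).

2. **The partition of unity.** The earlier proof works chart by chart, then glues the approximants with exponentially decaying polynomials along a chain of subdomains. We use one positive kernel on all of $\Omega$ (§4). The gluing of charts and the Jackson theorem on cubes are no longer needed.

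3. **The Whitney estimate.** The multivariate estimate we need follows from the univariate one by interpolation at random nodes (Lemma 5).

Several ideas are borrowed. Inscribed parabolas appear in [3]. Composing a univariate kernel with a quadratic majorant comes from [1], following Dzyadyk and Konovalov [5]. Patching local approximants by a polynomial partition of unity is the scheme of [8] and [1]. Averaging over a family of linear operators when $p<1$ is in the spirit of Runovskii's work. We do not treat the supplementary results of [1] on Ivanov's moduli.

### 1.4. The univariate results used

Besides the Jackson kernel, we use two facts, both valid for $0<p\le\infty$.

**(W) Whitney's theorem in averaged form.** If $I$ is a compact interval and $|I|/B\le\sigma\le|I|$, then
$$E_{r-1}(F)^p_{L^p(I)}\le\frac{C(r,p,B)}{\sigma}\int_0^\sigma\int_{\{y:\,[y,y+rs]\subset I\}}|\Delta_s^rF(y)|^p\,dy\,ds .$$
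This combines Whitney's theorem with the doubling property of the ordinary modulus and its equivalence to the averaged modulus [6, pp. 45, 183–185, 370–374].

**(I) The inverse theorem on an interval.** Inequality (b) holds on $[-1,1]$ for the modulus $\omega_\varphi$ with $\varphi(x)=\sqrt{1-x^2}$. See [7, Theorem 7.2.4] for $p\ge1$ and [9, Theorem 1.1] for $p<1$. We need it only for large $n$.

## 2. The inverse inequality

Let $t=1/n$.

**Proposition 1.** *For $f\in L^p(\Omega)$, and for $P\in\Pi_k$ with $1\le k\le n$,*
$$\omega(f,t)\lesssim\|f\|_p,\qquad \omega(P,t)\lesssim(kt)^r\|P\|_p. \tag{1}$$

*Proof.* When $t$ is bounded below, the second inequality follows from the first. So in proving the second we may assume that $t$ is small.

**Coordinate part.** By Fubini's theorem it suffices to work on each maximal segment of $\Omega$ parallel to $e_j$. Rescale it to $[-1,1]$.

The nodes of the difference are $x+a\sqrt{1-x^2}$ with $|a|\le rs/2$. The difference vanishes outside the subinterval of $(-1,1)$ on which $\frac{rs}2\sqrt{1-x^2}\le1-|x|$. On that subinterval, the derivative of each node with respect to $x$ is at least $1-|x|/(1+|x|)\ge\frac12$. A change of variables gives the first inequality. The second is (I) applied to $P$, since $E_i(P)_p\le\|P\|_p$ for all $i$ and $E_i(P)_p=0$ for $i\ge k$.

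**Tangential part.** Substitute $u=x+w$ in the definition of $\omega_G$. It suffices to bound
$$\big\|\Delta^r_{s\tau(\xi)}f(\xi)\big\|_{L^p(G)},\qquad \tau(x,y):=\tau_j(x+w),$$
uniformly in $j$, $|w|\le tb$ and $0<s\le t$. For each real $s$, the map
$$\xi\mapsto\xi+s\tau(\xi)=\big(x+se_j,\ y+s\,\partial_jg(x+w)\big)$$
is a bijection of $\mathbb R^D$, and it preserves volume by Fubini's theorem. This gives the first inequality.

For the second, we use Bernstein's classical growth estimate in vector-valued form. Let $H(\zeta)$ be a polynomial in $\zeta\in\mathbb C$ whose coefficients are bounded continuous functions on $G$, and write $\|\cdot\|=\|\cdot\|_{L^p(G)}$. Then $\|H(\zeta)\|$ obeys the maximum principle. Indeed, $\|H(\zeta)\|^p$ is subharmonic for $p<\infty$, and for $p=\infty$ one argues pointwise.

Suppose $\deg H\le N$ and $\|H\|\le1$ on $[-1,1]$. The maximum principle for $\zeta^NH\big((\zeta+\zeta^{-1})/2\big)$ in the unit disc gives $\|H(\cos\theta)\|\le e^{N|\operatorname{Im}\theta|}$ for $\theta\in\mathbb C$. Since $|\operatorname{Im}\theta|\le|\cos\theta|$ and $|\operatorname{Im}\theta|\le2|\sin(\theta/2)|$, it follows that
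$$\|H(\zeta)\|\le e^{N|\zeta|},\qquad\|H(1-2\zeta)\|\le e^{2N\sqrt{|\zeta|}}\qquad(\zeta\in\mathbb C). \tag{2}$$

By Taylor's theorem there is a constant $M$ such that
$$|g(x+se_j)-g(x)-s\,\partial_jg(x+w)|\le M(s^2+t^2)$$
for $x\in(-b,b)^d$ and $-b\le s\le b$. Define
$$T_{s,\sigma}\xi=\xi+s\tau(\xi)-(Ms^2+Mt^2+\sigma)e_D .$$
For $\xi\in G$, $-b\le s\le b$ and $\sigma\ge0$, we then have
$$0\le\gamma(T_{s,\sigma}\xi)<Lb+2M(s^2+t^2)+\sigma .$$
Fix $c\in(0,b]$ with $4Mc^2+c\le3Lb$, and assume $t\le c$. For $s\in[-c,c]$ and $\sigma\in[0,c]$, the volume-preserving map $T_{s,\sigma}$ sends $G$ into $G^*\subset\Omega$. Hence
$$\|P\circ T_{s,\sigma}\|\le\|P\|_p .$$

Now $P\circ T_{s,\sigma}$ is a polynomial of degree at most $2k$ in $s$ and at most $k$ in $\sigma$. Apply the first bound of (2) in $s$, and then the second in $\sigma$:
$$\|P\circ T_{s,\sigma}\|\le\exp\Big(2k|s|/c+2k\sqrt{|\sigma|/c}\Big)\|P\|_p\qquad(s,\sigma\in\mathbb C).$$
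Choose $\sigma=-M(s^2+t^2)$. Since $kt\le1$, this gives
$$\|P(\xi+s\tau(\xi))\|\lesssim\|P\|_p\qquad(s\in\mathbb C,\ |s|\le r/k).$$
Finally,
$$s^{-r}\sum_{i=0}^r(-1)^{r-i}\binom riP(\xi+is\tau(\xi))$$
is a polynomial in $s$, and its norm is $\lesssim k^r\|P\|_p$ on the circle $|s|=1/k$. By the maximum principle the same bound holds for $0<s\le t$. This proves (1). ∎

**Proof of (b).** Let $P_k\in\Pi_k$ be best approximants to $f$, and let $2^l\le n<2^{l+1}$. The functional $\omega(\cdot,t)^q$ is subadditive and vanishes on constants. Apply (1) to the terms of
$$f-P_0=(f-P_{2^l})+(P_1-P_0)+\sum_{i=1}^l(P_{2^i}-P_{2^{i-1}}).$$
We obtain
$$\omega(f,t)^q\lesssim n^{-rq}\Big(E_0(f)_p^q+\sum_{i=0}^l2^{irq}E_{2^i}(f)_p^q\Big).$$
Since $E_k(f)_p$ is nonincreasing in $k$, this implies (b). ∎

## 3. Geometry

Choose $\delta\in C^2(\mathbb R^D)$ with
$$\Omega=\{\delta\ge0\},\qquad\Gamma=\{\delta=0\},\qquad\nabla\delta\ne0\text{ on }\Gamma,\qquad\|\nabla^2\delta\|_{\rm op}\le1\text{ on }\mathbb R^D .$$
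To obtain it, combine the local functions $\gamma$, the constant $1$ inside and the constant $-1$ outside by a smooth partition of unity, and multiply by a small constant. For points of $\Omega$ put
$$\hat\xi=\big(\xi,\sqrt{\delta(\xi)}\big)\in\mathbb R^{D+1},\qquad\rho(\xi,\eta)=|\hat\xi-\hat\eta|,\qquad U(\alpha,h)=\{\xi\in\Omega:\rho(\xi,\alpha)\le h\}.$$

**Lemma 2.**

*(i) Any $\xi,\eta\in\Omega$ are joined by a path in $\Omega$ of $\rho$-length $\lesssim\rho(\xi,\eta)$.*

*(ii) For $\xi=(x,y)$ and $\eta=(x',y')$ in a chart $G$,*
$$\rho(\xi,\eta)\asymp|x-x'|+\big|\sqrt{\gamma(\xi)}-\sqrt{\gamma(\eta)}\big| .$$

*Proof.* (i) The set $\{(\xi,z):z^2=\delta(\xi)\}$ is a compact connected $C^2$ hypersurface, since $(\nabla\delta,-2z)\neq0$ on it. Its intrinsic distance is therefore comparable to Euclidean distance. Join $\hat\xi$ to $\hat\eta$ by a short path on it, and replace $z$ by $|z|$.

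(ii) Near $\overline G$ we have $\delta=\chi\gamma$, where
$$\chi(x,y)=-\int_0^1\partial_D\delta\big(x,g(x)-s\gamma(x,y)\big)\,ds$$
is a $C^1$ function. On $\overline G$ it is positive off the graph. On the graph it is nonzero, because there $\chi\nabla\gamma=\nabla\delta\neq0$. Hence $\chi^{1/2}$ and $\chi^{-1/2}$ are Lipschitz on $\overline G$, and so
$$\rho(\xi,\eta)\asymp|\xi-\eta|+\big|\sqrt{\gamma(\xi)}-\sqrt{\gamma(\eta)}\big|.$$
Since $y=g(x)-(\sqrt\gamma)^2$, we may replace $|\xi-\eta|$ by $|x-x'|$ on the right. ∎

**Lemma 3.** *Let $\kappa=2m+2D/p$. For $Q\in\Pi_m$, $\alpha\in\Omega$, $0<h\le1$ and $\lambda\ge1$,*
$$\|Q\|_{L^p(U(\alpha,\lambda h))}\lesssim\lambda^\kappa\|Q\|_{L^p(U(\alpha,h))}.$$

*Proof.* We shrink the large ball into the small one by a homothety. Its centre is $o=\alpha+ch^2\nabla\delta(\alpha)$, where $c\in(0,1]$ is a small constant. By Taylor's theorem,
$$\tfrac12ch^2|\nabla\delta(\alpha)|^2\le\delta(o)-\delta(\alpha)\le\tfrac32ch^2|\nabla\delta(\alpha)|^2.$$
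So $o\in U(\alpha,h/2)$ if $c$ is small. Also $z:=\sqrt{\delta(o)}\gtrsim h$, because $\delta+|\nabla\delta|^2\gtrsim1$ on $\Omega$.

Let $\xi\in U(\alpha,\lambda h)$, and put $\xi_\theta=o+\theta(\xi-o)$ for $0\le\theta\le1$. Since $\rho(\xi,o)\le2\lambda h$, the error bound for linear interpolation gives
$$|\delta(\xi_\theta)-z^2|\le\theta|\delta(\xi)-z^2|+\theta|\xi-o|^2\lesssim\theta\lambda^2hz .$$
Let $\theta\le\theta_0:=c'\lambda^{-2}$, with $c'$ small. Then the left side is at most $\min(z^2,hz/4)$, and $|\xi_\theta-o|\le h/4$. Thus $\xi_\theta\in U(o,h/2)\subset U(\alpha,h)$.

Interpolating $\theta\mapsto Q(\xi_\theta)$ at the points $\theta_i=i\theta_0/(m+1)$, $1\le i\le m+1$, gives
$$|Q(\xi)|\lesssim\theta_0^{-m}\max_{1\le i\le m+1}|Q(\xi_{\theta_i})|.$$
Take $L^p$ norms, noting that $\xi\mapsto\xi_{\theta_i}$ has Jacobian $\theta_i^D$. ∎

## 4. A global partition of unity

**Lemma 4.** *Let $\Lambda\subset\Omega$ be finite and nonempty, let $N\ge1$ be an integer, and let $\ell>0$. There are polynomials $\psi_\beta\in\Pi_{(D+2)(N-1)}$, $\beta\in\Lambda$, which are nonnegative and sum to $1$ on $\Omega$, such that*
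$$\psi_\beta(\xi)\,\rho(\alpha,\beta)^\ell\le C(\ell,\Omega)\big(\rho(\xi,\alpha)+N^{-1}\big)^\ell\qquad(\xi\in\Omega,\ \alpha,\beta\in\Lambda).$$

*Proof.* In this proof constants may depend on $\ell$. Take an integer $k>(\ell+1)/2$ and put $\nu=\lceil N/k\rceil$. Let $J$ be the Jackson kernel: the multiple of $\big(\sin(\nu\theta/2)/\sin(\theta/2)\big)^{2k}$ with $\int_{-\pi}^\pi J=1$. It is an even nonnegative trigonometric polynomial of degree less than $N$. It satisfies $J(\theta)\lesssim N(1+N|\theta|)^{-2k}$ on $[-\pi,\pi]$, so $\int_{-\pi}^\pi|\theta|^\ell J(\theta)\,d\theta\lesssim N^{-\ell}$.

For fixed $R>0$, write $s=R\sin^2(\theta/2)$ and $v=R\sin^2(\phi/2)$ with $\theta,\phi\in[0,\pi]$. Define
$$\mathcal K_R(s,v)\,dv=\big(J(\theta-\phi)+J(\theta+\phi)\big)\,d\phi .$$
The right side is even in $\theta$, so $\mathcal K_R$ is a polynomial of degree less than $N$ in $s$. For each $s\in[0,R]$ it is a probability density in $v\in[0,R]$. Since $|\sin(\theta/2)|$ is even, $2\pi$-periodic and Lipschitz,
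$$\int_0^R\mathcal K_R(s,v)\big(|\sqrt s-\sqrt v|+|s-v|\big)^\ell\,dv\lesssim N^{-\ell}. \tag{3}$$

Translate so that $\Omega\subset[0,R]^D$. For $v\in[0,R]^D$, consider the quadratic polynomial
$$\delta_v(\xi)=\delta(v)+\nabla\delta(v)\cdot(\xi-v)+\tfrac12|\xi-v|^2 .$$
Taylor's theorem gives $\delta(\xi)\le\delta_v(\xi)\le\delta(\xi)+|\xi-v|^2$. Hence, for $\xi\in\Omega$, the value $\delta_v(\xi)$ lies in a fixed interval $[0,R']$, and
$$0\le\sqrt{\delta_v(\xi)}-\sqrt{\delta(\xi)}\le|\xi-v|. \tag{4}$$

The kernel we need is
$$\Phi(\xi;v,s)=\mathcal K_{R'}\big(\delta_v(\xi),s\big)\prod_{i=1}^D\mathcal K_R(\xi_i,v_i),\qquad(v,s)\in[0,R]^D\times[0,R'] .$$
It is a polynomial of degree at most $(D+2)(N-1)$ in $\xi$. For $\xi\in\Omega$ it is a probability density in $(v,s)$, as one sees by integrating first in $s$. Put $w=(v,\sqrt s)$. By (4),
$$|\hat\xi-w|\le2|\xi-v|+\big|\sqrt{\delta_v(\xi)}-\sqrt s\big|.$$
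So (3) gives
$$\iint\Phi(\xi;v,s)\,|\hat\xi-w|^\ell\,ds\,dv\lesssim N^{-\ell}. \tag{5}$$

Partition the parameter box into measurable sets $A_\beta$, $\beta\in\Lambda$, so that on $A_\beta$ the point $\hat\beta$ is nearest to $w$ among all $\hat\alpha$, $\alpha\in\Lambda$. Set
$$\psi_\beta(\xi)=\iint_{A_\beta}\Phi(\xi;v,s)\,ds\,dv .$$
On $A_\beta$ we have $\rho(\alpha,\beta)\le2|\hat\alpha-w|\le2\rho(\xi,\alpha)+2|\hat\xi-w|$. The required bound follows from (5). ∎

## 5. Local approximation

Fix a real-valued Borel representative of $f$. Let $A\subset\Omega$ be a compact set whose sections parallel to a vector $v$ are segments. Define the error of approximation along these sections by
$$E^v(f,A)^p=\int_{v^\perp}E_{r-1}(f)^p_{L^p(A\cap(\eta+\mathbb Rv))}\,d\eta,$$
with arc length as the measure on each line.

**Lemma 5.** *Let $S$ be a parallelepiped with edge directions $v_1,\dots,v_D$. Let $V\subset\Omega$ be a compact set obtained by extending each section of $S$ parallel to $v_D$ to a segment at most $B$ times as long. Then*
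$$E_m(f)_{L^p(V)}\le C(r,p,D,B)\Big(E^{v_D}(f,V)+\sum_{j<D}E^{v_j}(f,S)\Big).$$

*Proof.* All terms scale in the same way under affine maps. So assume $S=[0,1]^D$ and $v_j=e_j$.

Fix $r$ disjoint closed subintervals of $[0,1]$ of positive length, and choose one node uniformly at random from each. Let $\mathcal L$ be Lagrange interpolation at these nodes. Its fundamental polynomials are uniformly bounded on $[-B,B]$. Hence, for any interval $I$ with $[0,1]\subset I\subset[-B,B]$,
$$\mathbb E\|\mathcal LF\|^p_{L^p(I)}\le C\|F\|^p_{L^p[0,1]},\qquad\mathbb E\|F-\mathcal LF\|^p_{L^p(I)}\le CE_{r-1}(F)^p_{L^p(I)}. \tag{6}$$
The second bound follows from the first because $\mathcal L$ reproduces polynomials of degree less than $r$.

Let $\mathcal L_1,\dots,\mathcal L_D$ be independent copies of $\mathcal L$, with $\mathcal L_j$ acting on the $j$-th variable. Then $Q=\mathcal L_D\cdots\mathcal L_1f$ lies in $\Pi_m$, and
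$$f-Q=(f-\mathcal L_Df)+\sum_{j<D}\mathcal L_D\cdots\mathcal L_{j+1}(f-\mathcal L_jf).$$
Applying (6) one variable at a time gives
$$\mathbb E\|f-Q\|^p_{L^p(V)}\le C\Big(E^{e_D}(f,V)^p+\sum_{j<D}E^{e_j}(f,S)^p\Big).$$
Some choice of nodes therefore gives the claim. For $p=\infty$, any choice does. ∎

Now collect all the differences that occur in the modulus into one function $W\geq0$:
$$W(\xi)^p=\frac1t\int_0^t\Bigg[\sum_{j=1}^D\big|\tilde\Delta^r_{s\varphi_j(\xi)e_j}f(\xi)\big|^p+\sum_G\sum_{j=1}^d\frac{\mathbf 1_{G^t}(\xi)}{(tb)^d}\int_{I_x}\big|\Delta^r_{s\tau_j(u)}f(\xi)\big|^p\,du\Bigg]ds .$$
By Fubini's theorem,
$$\|W\|_p\lesssim\omega(f,t). \tag{7}$$

**Lemma 6.** *Let $I\subset\Omega$ be a segment. Then $E_{r-1}(f)_{L^p(I)}\lesssim\|W\|_{L^p(I)}$ in each of the following cases.*

*(A) $I$ is parallel to some $e_j$, $|I|\asymp t$, and $\operatorname{dist}(I,\Gamma)\gtrsim1$.*

*(B) In the coordinates of a chart, $I$ is vertical and lies in $\{x\in(-b,b)^d,\ g_*-2Lb\le y\le g(x)\}$, and the values of $\sqrt\gamma$ on $I$ fill an interval $[z,z']$ with $z'-z\asymp t$.*

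*Proof.* In case (B) put $j=D$. Apply (W) with $\sigma=c|I|$, where $c$ is a small constant. We claim that if a subsegment of $I$ has length $rs$, with $0<s\le\sigma$, then its midpoint $\xi$ satisfies
$$s\le t\varphi_j(\xi)\lesssim\sigma. \tag{8}$$
Given (8), index the differences in (W) by their midpoints, and for fixed $\xi$ substitute $s=s'\varphi_j(\xi)$. Then $s'\le t$ and $ds/\sigma\lesssim ds'/t$, which proves the lemma.

In case (A), (8) holds because $\varphi_j\asymp1$ on $I$.

In case (B), the maximal vertical segment through $\xi$ extends upwards by exactly $\gamma(\xi)$. It extends downwards by a length between $2Lb$ and $\operatorname{diam}\Omega$. So $\varphi_D(\xi)\asymp\sqrt{\gamma(\xi)}$. Since $\gamma(\xi)\ge z^2+s/2$, we get
$$z+\sqrt s\lesssim\varphi_D(\xi)\lesssim z+t,\qquad |I|\asymp t(z+t).$$
This gives the upper bound in (8). Also, $s\le c|I|$ implies $s\lesssim ctz$ if $z\ge t$, and $s\lesssim\sqrt c\,t\sqrt s$ if $z<t$. For small $c$ this gives the lower bound. ∎

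**Proposition 7.** *There are constants $c_0\in(0,1]$ and $C_0$ such that, with $h=c_0t$,*
$$E_m(f)_{L^p(U(\alpha,4h))}\lesssim\|W\|_{L^p(U(\alpha,C_0t))}\qquad(\alpha\in\Omega,\ 0<t\le1).$$

*Proof.* It suffices to find a set $V$ with
$$U(\alpha,4h)\subset V\subset U(\alpha,C_0t),\qquad E_m(f)_{L^p(V)}\lesssim\|W\|_{L^p(V)}. \tag{9}$$
The sets $G(\mu)$ are relatively open in $\Omega$ and increase to $G$ as $\mu\uparrow1$. By compactness, we can fix $\mu<1$ such that they cover $\Gamma$.

**Case 1: $\alpha$ lies in no $G(\mu)$.** Then $\operatorname{dist}(\alpha,\Gamma)\gtrsim1$. Take $V=S=\alpha+[-4h,4h]^D$. For small $c_0$ this cube stays at distance $\gtrsim1$ from $\Gamma$, so on it $\rho$ is comparable to Euclidean distance. Lemmas 5 and 6(A) give (9).

In the remaining cases, $\alpha=(x_0,y_0)\in G(\mu)$ for some chart. Fix $c_1\in(0,\frac12]$ so small that the cube
$$X=x_0+[-c_1t,c_1t]^d$$
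always lies in $(-b,b)^d$ and has diameter at most $tb$. Then $X\subset I_x$ for all $x\in X$. Since $\overline{G(\mu)}$ is a compact subset of the relatively open set $G$, Lemma 2(ii) shows that for small $c_0$,
$$U(\alpha,4h)\subset\big\{\xi=(x,y)\in G:\ x\in X,\ \big|\sqrt{\gamma(\xi)}-\sqrt{\gamma(\alpha)}\big|\le t\big\}. \tag{10}$$
A large constant $K\ge2$ is chosen below. Given $K$, fix $t_0>0$ such that $\sqrt{\mu Lb}+Kt_0<\sqrt{Lb}$ in every chart.

**Case 2: $t\le t_0$.** Put
$$z=\max\big(\sqrt{\gamma(\alpha)}-t,\,0\big),\qquad H=(z+Kt)^2-z^2\ge K^2t^2,$$
$$V=\{x\in X,\ z^2\le\gamma\le z^2+H\}\subset G .$$
The inclusions in (9) follow from (10) and Lemma 2(ii).

For $u\in X$, let $g_u(x)=g(u)+\nabla g(u)\cdot(x-u)$, and put
$$S_u=\{x\in X,\ z^2+H/3\le g_u(x)-y\le z^2+2H/3\}.$$
This is a parallelepiped with edge directions $\tau_1(u),\dots,\tau_d(u),e_D$.

On $X$ we have $|g-g_u|\le Mt^2$, with $M$ independent of $K$. If $K^2\ge6M$, then $S_u\subset V$, and $\gamma\ge K^2t^2/6$ on $S_u$. Moreover, $\operatorname{dist}(\xi,G\cap\Gamma)\gtrsim\gamma(\xi)$ on $G$, because $\gamma$ is Lipschitz there and vanishes on $G\cap\Gamma$. So we can fix $K$ such that
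$$S_u\subset V\cap G^t\qquad\text{for all }u\in X.$$

Apply Lemma 5 to $S_u$ and $V$, with $B=3$. Bound the vertical term by Lemma 6(B). Bound the other terms by (W), parametrizing the sections parallel to $\tau_j(u)$ by $x_j$ and taking $\sigma=2c_1t\le t$. For every $u\in X$ this gives
$$E_m(f)^p_{L^p(V)}\lesssim\int_VW^p+\sum_{j=1}^d\frac1t\int_0^t\int_{V\cap G^t}|\Delta^r_{s\tau_j(u)}f(\xi)|^p\,d\xi\,ds .$$
Average over $u\in X$. Since $|X|\asymp(tb)^d$ and $X\subset I_x$ for $x\in X$, the average of the right side is $\lesssim\int_VW^p$. This proves (9).

**Case 3: $t>t_0$.** Now $t\asymp1$, so $U(\alpha,C_0t)=\Omega$ if $C_0$ is large. Take
$$S=X\times[g_*-2Lb,\ g_*-Lb],\qquad V=\{x\in X,\ g_*-2Lb\le y\le g(x)\}.$$
By (10), $V$ contains $U(\alpha,4h)$. The box $S$ has sides $\asymp t$ and lies at distance $\gtrsim1$ from $\Gamma$. Apply Lemma 5, using Lemma 6(A) for the horizontal sections of $S$ and Lemma 6(B) for the vertical sections of $V$. This gives (9). ∎

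## 6. The Jackson inequality

Let $t=1/n$ and $h=c_0t$. Choose a maximal $h$-separated set $\Lambda$ in $(\Omega,\rho)$. The balls $U_\alpha=U(\alpha,h)$, $\alpha\in\Lambda$, cover $\Omega$. Put
$$\lambda_{\alpha\beta}=1+\rho(\alpha,\beta)/h.$$
Comparing volumes in $\mathbb R^{D+1}$ shows that a $\rho$-ball of radius $\lambda h$ contains at most $(2\lambda+1)^{D+1}$ points of $\Lambda$. Hence the balls $U(\alpha,C_0t)$, $\alpha\in\Lambda$, have bounded overlap, and
$$\sum_{\beta\in\Lambda}\lambda_{\alpha\beta}^{-D-2}\lesssim1. \tag{11}$$

**Local approximants.** Let $Q_\alpha\in\Pi_m$ be a best approximant to $f$ in $L^p(U(\alpha,4h))$, and let $\epsilon_\alpha$ be its error. With $\nu=(D+2)/q$, form the Peetre-type maximal sequence
$$\epsilon^*_\alpha=\max_{\beta\in\Lambda}\lambda_{\alpha\beta}^{-\nu}\epsilon_\beta .$$
By (11), Proposition 7, bounded overlap and (7),
$$\sum_\alpha(\epsilon_\alpha^*)^p\lesssim\sum_\beta\epsilon_\beta^p\lesssim\|W\|_p^p\lesssim\omega(f,t)^p. \tag{12}$$

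**Comparing two approximants.** Fix $\alpha,\beta\in\Lambda$ and write $\lambda=\lambda_{\alpha\beta}$. Cut the path given by Lemma 2(i) into pieces of $\rho$-length at most $h$. Replace each division point by a point of $\Lambda$ within distance $h$. This yields a chain
$$\alpha=\alpha_0,\alpha_1,\dots,\alpha_k=\beta,\qquad k\lesssim\lambda,\qquad\rho(\alpha_i,\alpha_{i+1})\le3h .$$
Since $U_{\alpha_i}\subset U(\alpha_{i+1},4h)$ and $\lambda_{\alpha\alpha_i}\lesssim\lambda$,
$$\|Q_{\alpha_i}-Q_{\alpha_{i+1}}\|_{L^p(U_{\alpha_i})}\lesssim\epsilon_{\alpha_i}+\epsilon_{\alpha_{i+1}}\lesssim\lambda^\nu\epsilon^*_\alpha .$$
Also $U_\alpha\subset U(\alpha_i,C\lambda h)$. So Lemma 3 transfers this bound to $U_\alpha$ at the cost of a factor $\lesssim\lambda^\kappa$. Summing $q$-th powers along the chain gives
$$\|Q_\alpha-Q_\beta\|_{L^p(U_\alpha)}\lesssim\lambda_{\alpha\beta}^{\kappa+\nu+1/q}\,\epsilon_\alpha^*. \tag{13}$$

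**The global approximant.** Apply Lemma 4 with
$$\ell=\kappa+2\nu+1/q,\qquad N=1+\Big\lfloor\frac{\max(n-m,0)}{D+2}\Big\rfloor .$$
Since $1/N\lesssim h$, we have $0\le\psi_\beta\lesssim\lambda_{\alpha\beta}^{-\ell}$ on $U_\alpha$. Define
$$P=\sum_{\beta\in\Lambda}\psi_\beta Q_\beta\in\Pi_{\max(n,m)} .$$
On $U_\alpha$ we have $f-P=(f-Q_\alpha)+\sum_\beta\psi_\beta(Q_\alpha-Q_\beta)$. So (13) and (11) give
$$\|f-P\|^q_{L^p(U_\alpha)}\lesssim\epsilon_\alpha^q+(\epsilon^*_\alpha)^q\sum_\beta\lambda_{\alpha\beta}^{-\nu q}\lesssim(\epsilon_\alpha^*)^q .$$
The balls $U_\alpha$ cover $\Omega$, so (12) yields
$$\|f-P\|_p\lesssim\omega(f,1/n). \tag{14}$$
This proves (a) for $n\ge m$.

**The finitely many $n<m$.** Here $P\in\Pi_m$, and (1) and (14) give $\omega(P,t)\lesssim\omega(f,t)$. Let $Z=\{Q\in\Pi_m:\omega(Q,t)=0\}$. Both $\omega(\cdot,t)$ and the $L^p$-distance to $Z$ are quasi-norms on the finite-dimensional space $\Pi_m/Z$, so they are equivalent. Outside the exceptional case of (a) we have $Z\subset\Pi_n$. Therefore
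$$E_n(P)_p\lesssim\omega(P,t)\lesssim\omega(f,t).$$
Together with (14), this completes the proof of the theorem. ∎

## References

1. F. Dai and A. Prymak, *Polynomial approximation on $C^2$-domains*, arXiv:2206.01544.
2. F. Dai and A. Prymak, *On directional Whitney inequality*, arXiv:2010.08374.
3. F. Dai and A. Prymak, *$L^p$-Bernstein inequalities on $C^2$-domains and applications to discretization*, arXiv:2010.06728.
4. F. Dai, A. Kroó and A. Prymak, *On Bernstein- and Marcinkiewicz-type inequalities on multivariate $C^\alpha$-domains*, arXiv:2204.02349.
5. V. K. Dzyadyk and V. N. Konovalov, *Method of expanding unity in regions with piecewise smooth boundaries as sums of algebraic polynomials of two variables having certain properties of a kernel*, Ukrainian Math. J. 25 (1973), 146–155.
6. R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.
7. Z. Ditzian and V. Totik, *Moduli of Smoothness*, Springer, 1987.
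8. R. A. DeVore, D. Leviatan and X. M. Yu, *Polynomial approximation in $L_p$ $(0<p<1)$*, Constr. Approx. 8 (1992), 187–201.
9. Z. Ditzian, D. Jiang and D. Leviatan, *Inverse theorem for best polynomial approximation in $L_p$, $0<p<1$*, Proc. Amer. Math. Soc. 120 (1994), 151–155.
10. K. G. Ivanov, *Approximation of functions of two variables by algebraic polynomials. I*, in: Anniversary Volume on Approximation Theory and Functional Analysis, Birkhäuser, 1984.
11. V. Totik, *Polynomial approximation in several variables*, J. Approx. Theory 252 (2020).
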